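\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\A{\mathcal A}
\def\mf{\mathfrak}
\def\cpt{\mathrm c}
\def\nc{\mathrm{nc}}
\def\ep{\varepsilon}
\def\Hom{\mathrm{Hom}}

\title{Rigidity and deformations of compact quotients of flag domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute $H^1(X,\Theta_X)$ for every compact smooth quotient $X=\Gamma\backslash D$ of a non-classical flag domain of a simple Lie group. The rigidity theorem of Calabi and Vesentini extends to all such domains outside three explicit families, and it fails for every domain in these families. For $SU(n,1)$ the deformations are given explicitly by holomorphic symmetric $2$-differentials on a ball quotient. As an application, we determine the infinitesimal self-dual deformations of compact complex hyperbolic surfaces and show that they can be obstructed.
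\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The deformation theory of locally homogeneous complex manifolds begins with two theorems. Bott \cite{Bott} proved that flag varieties are rigid. Calabi and Vesentini \cite{CV} proved the same for compact smooth quotients of irreducible bounded symmetric domains of dimension at least two. In both cases the tangent sheaf $\Theta$ has vanishing first cohomology.

In \cite{GS}, Griffiths and Schmid studied a larger class of manifolds, the compact quotients $X=\Gamma\backslash D$ of flag domains $D=G/V$, with $V$ compact. The period domains of Hodge theory are the main examples of such $D$. The domain is called \emph{classical} if the projection to the symmetric space $G/K$ is holomorphic for an invariant complex structure on $G/K$. Otherwise $X$ is neither K\"ahler \cite{CT} nor algebraic \cite{GRT}. Its cohomology is still of arithmetic interest, by the work of Carayol \cite{C1}, \cite{C2} and of Green, Griffiths and Kerr \cite{GGK}.

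As far as we know, it has remained open which of these manifolds are rigid, even for the threefolds attached to $SU(2,1)$ and $Sp(4,\R)$. The tangent bundle is built from line bundles $L_\alpha$ attached to roots. The vanishing theorem of \cite{GS} concerns sufficiently regular weights, whereas $\alpha+\rho$ is singular for most roots $\alpha$. The theorem of Liu and Shen \cite{LS1} needs no regularity and gives $H^0(X,\Theta_X)=0$, but it is confined to degree zero. For $SU(2,1)$ the problem amounts to finding the infinitesimal self-dual deformations of a complex hyperbolic surface. Kim \cite{Kim} showed that they form a space of smaller dimension than the obstruction space.

In this paper we solve the rigidity problem for all simple groups. Throughout, $G$ is a connected non-compact simple Lie group with finite center and with a compact Cartan subgroup $T$. Its Lie algebra is $\mf g_0$, and $\Gamma\subset G$ is a torsion-free cocompact lattice.

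To state the results we need one invariant. A flag domain of $SU(n,1)$ consists of flags in $\C^{n,1}$. As $V$ is compact, such a flag has a positive definite member of some dimension $r\ge0$ followed by a member of signature $(r,1)$. The domain is non-classical exactly when $1\le r\le n-1$. In this case we write $Y=\Gamma\backslash G/K$ for the ball quotient, with the complex structure specified in Section \ref{SU}.

\begin{theorem}[Theorems \ref{vanishing}, \ref{SU H1}, \ref{SO H1} and \ref{sharp}]\label{main}
Let $D=G/V$ be a non-classical flag domain and $X=\Gamma\backslash D$. Then
$$H^1(X,\Theta_X)=0,$$
except in the following cases.
\begin{itemize}
\item[(A)] $\mf g_0=\mf{su}(n,1)$ and $r\in\{1,n-1\}$. Then
$$H^1(X,\Theta_X)\cong\begin{cases}H^0(Y,S^2\Omega^1_Y),& n\ge3,\\[2pt]
H^0(Y,S^2\Omega^1_Y)\oplus\overline{H^0(Y,S^2\Omega^1_Y)},& n=2.\end{cases}$$
\item[(B)] $D=SO_0(2n,1)/U(n)$ with $n\ge2$. Then $H^1(X,\Theta_X)\cong H^1(\Gamma,\C^{2n+1})$.
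\item[(C)] $D=SO_0(4,1)/T$. Then
$$\dim H^1(X,\Theta_X)=\tfrac52\,\chi(\Gamma\backslash G/K)+\dim H^1(\Gamma,\C^5).$$
\end{itemize}
Every domain in \textup{(A)}, \textup{(B)} or \textup{(C)} has a compact smooth quotient which is not rigid.
\end{theorem}

The deformations in (B) and (C) have familiar sources, namely the bending of conformally flat structures \cite{JM} and the moduli of instantons \cite{AHS}. Those in (A) do not come from deforming $\Gamma$, and they can be written down explicitly.

\begin{theorem}[Theorems \ref{family} and \ref{obstructed}]\label{intr Kur}
In case \textup{(A)}, each summand of $H^1(X,\Theta_X)$ is tangent to a family of complex structures whose Beltrami differential is linear in the parameter. In particular the Kuranishi space of $X$ is smooth when $n\ge3$.

If $n=2$, $\Gamma$ is arithmetic and $H^0(Y,S^2\Omega^1_Y)\neq0$, then some finite unramified cover of $X$ has a singular Kuranishi space.
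\end{theorem}

For $n=2$ the threefold $X$ is the twistor space of $Y$, and we obtain the following application.

\begin{corollary}[Corollary \ref{selfdual}]
The space of infinitesimal self-dual deformations of a compact complex hyperbolic surface $Y$ is isomorphic, as a real vector space, to $H^0(Y,S^2\Omega^1_Y)$. For some $Y$ this space is non-zero and its general element is not tangent to a family of self-dual metrics.
\end{corollary}

The proof of Theorem \ref{main} goes as follows. A class in $H^1(L_\alpha)$ is carried by automorphic representations on which the Casimir operator is positive. By the Borel--Weil--Bott theorem on the cycle $K/T$, such a representation contains, up to duality, a $K$-type of highest weight $\alpha+\beta$ with $\beta$ a non-compact root. Parthasarathy's Dirac inequality \cite{Par} forbids this when $\alpha+\beta$ is unitarily small in the sense of Salamanca-Riba and Vogan \cite{SV}. We show that $\alpha+\beta$ is always unitarily small, unless $G$ has real rank one or is locally $Sp(4,\R)$. The few remaining weights are treated directly. In case (A) the surviving classes are the Penrose transforms of sections on a neighboring classical domain.

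We fix the notation in Section \ref{Pre} and study small weights in Section \ref{Small}. The vanishing theorem is proved in Section \ref{Rigid}. Sections \ref{SU} and \ref{SO} treat $SU(n,1)$ and $SO(2n,1)$, and Section \ref{Obs} treats the obstructions and the self-dual metrics. Section \ref{Ex} contains examples.

\section{Preliminaries}\label{Pre}

In this section we express the cohomology of $X$ through automorphic forms. The material is standard, see \cite{GGK}, Lectures 5 and 9, and \cite{Wil}. Since $\Gamma$ meets the center trivially, we may assume that $G$ is adjoint.

We use the following notation.
\begin{itemize}
\item $T\subset V\subset K$, with $K$ maximal compact. The complexified Lie algebras are $\mf h\subset\mf v\subset\mf k\subset\mf g=\mf k\oplus\mf p$. A subscript $0$ denotes the real form.
\item $\Delta=\Delta^\cpt\cup\Delta^\nc$ is the set of compact and non-compact roots, and $W_K$ is the Weyl group of $K$. The form $(\,,)$ is a positive multiple of the Killing form.
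\item The root vectors satisfy $(e_\alpha,e_{-\alpha})=1$, and $\overline{e_\beta}=e_{-\beta}$ for $\beta\in\Delta^\nc$.
\item The holomorphic tangent space of $D$ is $\mf g/\mf q$, with $\mf q$ parabolic. We choose $\Delta_+$ so that $\mf q$ contains $\mf b=\mf h\oplus\mf n$, where $\mf n=\bigoplus_{\alpha\in\Delta_+}\mf g_{-\alpha}$. The weights of $\mf g/\mf q$ are the positive roots which are not roots of $\mf v$.
\item $\{\omega^{-\alpha}\}$ is the basis of $\mf n^*$ dual to $\{e_{-\alpha}\}$, and $\mf n_K=\mf n\cap\mf k$. The weights of $N=(\mf n/\mf n_K)^*$ are the elements of $\Delta_+^\nc$.
\item $\rho$ and $\rho_\cpt$ are the half sums of $\Delta_+$ and $\Delta_+^\cpt$. \emph{Dominant} means dominant for $\Delta^\cpt_+$, and $\{\nu\}$ is the dominant element of $W_K\nu$. The irreducible $\mf k$-module of highest weight $\tau$ is $E_\tau$.
\end{itemize}
For a weight $\mu$ put $c(\mu)=|\mu+\rho|^2-|\rho|^2$. For $\alpha\in\Delta_+$ we have $2(\alpha,\rho)\ge|\alpha|^2$, so
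\begin{equation}\label{c positive}
c(\alpha)\ge2|\alpha|^2>0 .
\end{equation}

A finite-dimensional $(\mf b,T)$-module $M$ defines a holomorphic bundle on $\tilde X=\Gamma\backslash G/T$. We write $H^i(M)$ for its cohomology, and $L_\mu$ for the line bundle defined by $\C_\mu$. The fibers of $\tilde X\to X$ are flag varieties, and therefore
\begin{equation}\label{tangent}
H^i(X,\Theta_X)=H^i(\mf g/\mf q).
\end{equation}
The Dolbeault complex of $M$ is the Lie algebra complex
$$C^\bullet(A,M)=\Hom_T(\wedge^\bullet\mf n,A\otimes M)$$
with $A=C^\infty(\Gamma\backslash G)$. We also use this complex when $A$ is a $(\mf g,K)$-module. The subalgebra $\mf n_K$ gives the Hochschild--Serre spectral sequence
\begin{equation}\label{HS}
E_1^{a,b}=H^b(\mf n_K,A\otimes\wedge^aN\otimes\C_\mu)^T\ \Longrightarrow\ H^{a+b}\big(C^\bullet(A,\C_\mu)\big).
\end{equation}
Its terms are controlled by the Borel--Weil--Bott theorem on $K/T$. The group $H^b(\mf n_K,A\otimes\C_\nu)^T$ vanishes unless $\tau=w(\nu+\rho_\cpt)-\rho_\cpt$ is dominant for some $w\in W_K$ of length $b$, and then
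\begin{equation}\label{BWB}
H^b(\mf n_K,A\otimes\C_\nu)^T\cong\Hom_K(E_\tau^*,A).
\end{equation}

Let $\Omega$ be the Casimir operator. For $c\in\R$ let $\A_c$ be the space of smooth $K$-finite functions $f$ on $\Gamma\backslash G$ with $\Omega f=cf$. It is a direct sum of irreducible unitary $(\mf g,K)$-modules, has finite $K$-multiplicities, and is stable under complex conjugation. For dominant $\tau$ we put
$$\A_c[\tau]=\{f\in\A_c\text{ of weight }-\tau:\ \mf n_Kf=0\}\cong\Hom_K(E_\tau^*,\A_c).$$

\begin{lemma}\label{reduction}
The complex $C^\bullet(\A_c,\C_\mu)$ is acyclic for $c\neq c(\mu)$. For $c=c(\mu)$, its inclusion in the Dolbeault complex of $L_\mu$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Let $A_K$ be the space of all smooth $K$-finite functions. By \eqref{HS} and \eqref{BWB}, $C^\bullet(A_K,\C_\mu)$ computes $H^\bullet(L_\mu)$. By the Casselman--Osborne lemma \cite{CO}, $\Omega$ acts by $c(\mu)$ on the cohomology of $C^\bullet(A,\C_\mu)$ for every $(\mf g,K)$-module $A$. On each $K$-isotypic part of $A_K$ the operator $\Omega$ is elliptic and self-adjoint. Hence $A_K=\A_c\oplus(\Omega-c)A_K$, and $\Omega-c$ is invertible on the second summand. Both assertions follow.
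\end{proof}

Finally, $X$ is \emph{rigid} if all its small deformations are biholomorphic to $X$. This holds if and only if its Kuranishi space has dimension zero, see \cite{BC}. In particular it holds when $H^1(X,\Theta_X)=0$.

\section{Small weights}\label{Small}

In this section we show that most terms of low degree in \eqref{HS} vanish when the Casimir eigenvalue is positive.

\begin{lemma}\label{Dirac}
Let $\rho'_\nc$ be the half sum of the non-compact roots in an arbitrary positive system of $\Delta$. If $\A_c[\tau]\neq0$, then
$$c\le\big|\{\tau-\rho'_\nc\}+\rho_\cpt\big|^2-|\rho|^2 .$$
\end{lemma}
\begin{proof}
By conjugation, $E_\tau$ occurs in $\A_c$. Let $S$ be the spin module of $\mf p$. The Dirac inequality states that $c\le|\sigma+\rho_\cpt|^2-|\rho|^2$ whenever $E_\sigma$ occurs in $\A_c\otimes S$. Moreover $-\rho'_\nc$ is an extreme weight of an irreducible summand of $S$. For both facts see \cite{Par} or \cite{BW}, Chapter II, \S6. By the theorem of Kumar and Mathieu \cite{Kum}, \cite{Mat}, a sum of extreme weights of two irreducible modules is an extreme weight of a summand of their tensor product. So we may take $\sigma=\{\tau-\rho'_\nc\}$.
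\end{proof}

Following \cite{SV}, we call a weight \emph{small} if it lies in the convex $W_K$-stable set
$$\mathcal Z=\Big\{\sum_{\beta\in\Delta^\nc}t_\beta\beta:\ 0\le t_\beta\le1\Big\}.$$
The norm in Lemma \ref{Dirac}, minimized over the positive systems, is the spin norm of Dong. Its relation to $\mathcal Z$ is known, see \cite{Dong}. We prove the estimate that we need.

\begin{lemma}\label{small}
If $\nu$ is small and $c>0$, then $H^b(\mf n_K,\A_c\otimes\C_\nu)^T=0$ for all $b$. In particular no $K$-type with small highest weight occurs in $\A_c$.
\end{lemma}
\begin{proof}
Suppose that $\tau=w(\nu+\rho_\cpt)-\rho_\cpt$ is dominant and $\A_c[\tau]\ne0$. The difference $\{\nu\}-\tau$ is a sum of positive compact roots. So $\tau$ lies in the convex hull of $W_K\nu$ and is small.

Write $\tau=\sum t_\beta\beta$ with $0\le t_\beta\le1$ and with minimal support. The roots in the support satisfy no non-trivial linear relation with non-negative coefficients, since subtracting a multiple of it would shrink the support. Hence they lie in an open half space, and so in a positive system. For this system $\tau-\rho'_\nc$ belongs to the $W_K$-stable set
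$$\Big\{\sum_{\beta\in\Delta^\nc_+}s_\beta\beta:\ |s_\beta|\le\tfrac12\Big\}.$$
Thus $x=\{\tau-\rho'_\nc\}+\rho_\cpt$ has the form $\sum_{\alpha\in\Delta_+}s_\alpha\alpha$ with $|s_\alpha|\le\frac12$. For some $u$ in the Weyl group of $\mf g$ we get
$$|x|^2\le\tfrac12\sum_{\alpha\in\Delta_+}|(\alpha,x)|=(u\rho,x)\le|\rho|\,|x| .$$
Lemma \ref{Dirac} gives $c\le0$, a contradiction.
\end{proof}

Call a cochain \emph{horizontal} if it vanishes whenever one argument lies in $\mf n_K$. Then $E_1^{1,0}$ consists of the horizontal $1$-cochains with horizontal differential. For $\alpha\in\Delta_+$ put
$$\Sigma(\alpha)=\{\alpha+\beta:\ \beta\in\Delta_+^\nc,\ \alpha+\beta\text{ is dominant and not small}\}.$$

\begin{proposition}\label{key}
Let $\alpha\in\Delta_+$ and $c>0$. The complex $C^\bullet(\A_c,\C_\alpha)$ has the following properties.
\begin{enumerate}
\item $E_1^{0,b}=0$ for all $b$, and $H^0=0$. Every class in $H^1$ has a unique horizontal representative, which lies in $E_1^{1,0}$.
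\item An exact horizontal $2$-cochain equals $d\eta$ for some $\eta\in E_1^{1,0}$.
\item $\dim E_1^{1,0}\le\sum_{\tau\in\Sigma(\alpha)}\dim\A_c[\tau]$. The elements of $E_1^{1,0}$ take values in the sum of the $E_\tau^*$-isotypic parts of $\A_c$, for $\tau\in\Sigma(\alpha)$.
\end{enumerate}
In particular $H^0(L_\alpha)=0$, and $H^1(L_\alpha)=0$ unless $\A_{c(\alpha)}[\tau]\neq0$ for some $\tau\in\Sigma(\alpha)$.
\end{proposition}
\begin{proof}
Every root is small. This is clear for non-compact roots. A compact root is a sum of two distinct non-compact roots, because $[\mf p,\mf p]=\mf k$. So $E_1^{0,b}=0$ by Lemma \ref{small}, and in particular $H^0=0$.

Let $\eta$ be a $1$-cochain with $d\eta$ horizontal. Its restriction to $\mf n_K$ is closed, hence exact as $E_1^{0,1}=0$. After subtracting a coboundary, $\eta$ is therefore horizontal. This coboundary is unique because $E_1^{0,0}=0$. This proves (1) and (2).

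For (3), filter $N$ with one-dimensional quotients $\C_\beta$, and apply \eqref{BWB} and Lemma \ref{small} to each isotypic part of $\A_c$. The last assertion follows from \eqref{c positive} and Lemma \ref{reduction}.
\end{proof}

\section{Rigidity of compact quotients of flag domains}\label{Rigid}

In this section we decide when the sum of a root and a non-compact root is small, and we deduce the vanishing theorem.

For a compact root $\gamma$ let
$$R_\gamma=\{\beta\in\Delta^\nc:\ (\beta,\gamma)>0\}.$$
This set is non-empty, since $\mf p$ generates $\mf g$. It carries the involution $\beta\mapsto\beta^*=-s_\gamma\beta$, which satisfies
\begin{equation}\label{pair}
\beta+\beta^*=\langle\beta,\gamma^\vee\rangle\,\gamma
\end{equation}
and hence has no fixed point. We call $\gamma$ \emph{thin} if $R_\gamma=\{\beta,\beta^*\}$ and $\langle\beta,\gamma^\vee\rangle=1$. If $\langle\beta,\gamma^\vee\rangle=3$, then $\beta-\gamma$ is a third element of $R_\gamma$. So if $R_\gamma=\{\beta,\beta^*\}$ and $\gamma$ is not thin, then $\langle\beta,\gamma^\vee\rangle=2$.

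\begin{lemma}\label{roots}
Let $\beta\in\Delta^\nc$ and $\gamma\in\Delta^\cpt$.
\begin{enumerate}
\item If $\gamma$ is not thin, or if $\beta\notin R_\gamma$, then $\gamma+\beta$ is small.
\item If $\beta\in R_\gamma$ and $\#R_\gamma\ge4$, then $2\beta$ is small.
\item Suppose that $\mf g$ has rank at least two and no thin root. Then $\alpha+\beta$ is small for every root $\alpha$, unless $\mf g_0=\mf{sp}(4,\R)$ and $\alpha=\beta$ is long.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we write the weight as a combination of distinct non-compact roots with coefficients in $[0,1]$.

(1) If $R_\gamma$ contains a pair $\{\delta,\delta^*\}$ avoiding $\beta$, then
$$\gamma+\beta=\beta+\frac{\delta+\delta^*}{\langle\delta,\gamma^\vee\rangle}.$$
Otherwise $R_\gamma=\{\beta,\beta^*\}$ and $\langle\beta,\gamma^\vee\rangle=2$. Then $\gamma+\beta=\beta+\beta^*+(\beta-\gamma)$.

(2) If $\langle\beta,\gamma^\vee\rangle=3$, then $2\beta=\beta+\beta^*+(\beta-\gamma)+(\beta-2\gamma)$. Otherwise the root $\beta-\gamma$ is not in $R_\gamma$, and a pair avoiding $\beta$ gives
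$$2\beta=\beta+(\beta-\gamma)+\frac{\delta+\delta^*}{\langle\delta,\gamma^\vee\rangle}.$$

(3) A sum of two distinct non-compact roots is small. By (1), only $\alpha=\beta$ remains. The span of the roots not orthogonal to $\beta$ is stable under every root reflection, so it equals $\mf h^*$. Let $C$ be the set of compact roots $\gamma$ with $(\beta,\gamma)>0$.

Suppose that $C$ is empty. Choose a root $\delta\neq\beta$ with $(\delta,\beta)>0$. Then $\delta$ and $-s_\beta\delta$ are non-compact, and
$$2\beta=\beta+\frac{\delta+(-s_\beta\delta)}{\langle\delta,\beta^\vee\rangle}.$$

Suppose that $C$ is non-empty. By (2) we may assume that $\langle\beta,\gamma^\vee\rangle=2$ for all $\gamma\in C$. Then $\beta$ and $2\gamma-\beta$ are long, while $\gamma$ and $\beta-\gamma$ are short. If $C$ contains two roots $\gamma\ne\gamma'$, then
$$2\beta=\beta+(\beta-\gamma)+(\beta-\gamma')+\tfrac12(2\gamma-\beta)+\tfrac12(2\gamma'-\beta).$$
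Finally let $C=\{\gamma\}$, and let $\delta\neq\beta$ be a root with $(\delta,\beta)>0$. As $\beta$ is long, $\beta-\delta=-s_\beta\delta$ is another such root, and exactly one of the two is compact. Hence $\delta\in\{\gamma,\beta-\gamma\}$, and $\mf g$ has rank two. It is of type $C_2$ with a long non-compact root and a short compact root, so $\mf g_0=\mf{sp}(4,\R)$.
\end{proof}

\begin{lemma}\label{thin}
If there is a thin root, then $G$ has real rank one.
\end{lemma}
\begin{proof}
Let $U\subset K$ be the connected three-dimensional subgroup attached to a thin root. Then $\mf p_0=P\oplus P'$, where $U\cong SU(2)$ acts on $P\cong\C^2$ by the standard representation and acts trivially on $P'$. Let $s\in U$ be the element acting by $-1$ on $P$.

Choose $0\neq x\in P$ and a maximal abelian subspace $\mf a\subset\mf p_0$ containing $x$. The space $\mf a$ is orthogonal to $[\mf k_0,x]$, which contains $P\cap x^\perp$. So $\mf a=\R x\oplus\mf a'$ with $\mf a'\subset P'$, and $s$ acts on $\mf a$ as the reflection along $x$. Since $U$ fixes $\mf a'$ and $Ux$ spans $P$, we have $[\mf a',P]=0$.

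Let $\lambda$ be a restricted root which is non-zero on $\mf a'$. The corresponding subspace of $\mf p_0$ is orthogonal to the centralizer of $\mf a'$, hence to $P$. It is therefore fixed by $s$. This gives $s\lambda=\pm\lambda$, which forces $\lambda(x)=0$. Thus every restricted root vanishes on $x$ or on $\mf a'$. The restricted root system is irreducible, so $\mf a'=0$.
\end{proof}

\begin{theorem}\label{vanishing}
Suppose that $\mf g_0$ is not isomorphic to $\mf{su}(n,1)$ or $\mf{so}(2n,1)$ for any $n\ge1$. Then $H^1(X,\Theta_X)=0$ for every flag domain $D=G/V$, classical or not.
\end{theorem}
\begin{proof}
By \eqref{tangent} it suffices to show that $H^1(L_\alpha)=0$ for all $\alpha\in\Delta_+$. We apply Proposition \ref{key}.

The real rank one algebras allowed here are $\mf f_{4(-20)}$ and $\mf{sp}(n,1)$ with $n\ge2$. For $\mf f_{4(-20)}$ the compact roots are $\pm\ep_i$ and $\pm\ep_i\pm\ep_j$, and the non-compact roots are $\frac12(\pm\ep_1\pm\ep_2\pm\ep_3\pm\ep_4)$. So $\#R_\gamma$ is $8$ or $4$, and no root is thin. By Lemmas \ref{roots} and \ref{thin}, all the sets $\Sigma(\alpha)$ are therefore empty, except in the following two cases. The $\ep_i$ are always orthonormal.

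\smallskip\noindent
\textbf{Case 1.} $\mf g_0=\mf{sp}(4,\R)$. Here $\Delta^\cpt_+=\{\ep_1-\ep_2\}$ and $|\rho|^2=5$. If $\tau\in\Sigma(\alpha)$, then $\alpha$ is long and $\tau$ is $4\ep_1$ or $-4\ep_2$. By symmetry take $\tau=4\ep_1$. With $\rho'_\nc=\frac32\ep_1-\frac12\ep_2$ we have $\{\tau-\rho'_\nc\}+\rho_\cpt=3\ep_1$. By Lemma \ref{Dirac}, $\A_c[\tau]=0$ for $c>4$. But $c(\alpha)\ge8$ by \eqref{c positive}.

\smallskip\noindent
\textbf{Case 2.} $\mf g_0=\mf{sp}(n,1)$ with $n\ge2$. The non-compact roots are $\pm\ep_0\pm\ep_i$ for $1\le i\le n$, and
$$\rho_\cpt=\ep_0+n\ep_1+(n-1)\ep_2+\dots+\ep_n .$$
The thin roots are $\pm2\ep_i$ with $i\ge1$. Lemma \ref{roots}(2) with $\gamma=\pm2\ep_0$ shows that $2\beta$ is always small. By Lemma \ref{roots}(1), $\tau\in\Sigma(\alpha)$ then forces $\alpha=2\ep_1$ and $\tau=\ep_0+3\ep_1$. The order $\ep_1>\ep_0>\ep_2>\dots>\ep_n>0$ has $\rho'_\nc=(n-1)\ep_0+\ep_1$, so $\{\tau-\rho'_\nc\}=(n-2)\ep_0+2\ep_1$. The bound in Lemma \ref{Dirac} is
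$$(n-1)^2+(n+2)^2-n^2-(n+1)^2=4 .$$
Again $c(\alpha)\ge8$.
\end{proof}

\section{Flag domains of $SU(n,1)$}\label{SU}

In this section we compute $H^1(X,\Theta_X)$ for the non-classical flag domains of $SU(n,1)$, and we integrate the classes that we find.

The roots are $\ep_i-\ep_j$ with $0\le i\neq j\le n$. The non-compact ones are $\pm\beta_i$, where $\beta_i=\ep_i-\ep_0$. The positive system is given by an order
$$\ep_1>\dots>\ep_r>\ep_0>\ep_{r+1}>\dots>\ep_n,\qquad1\le r\le n-1 .$$
A weight $\sum t_i\beta_i$ is small when all $|t_i|\le1$, and dominant when $t_1\ge\dots\ge t_n$. The symmetry $\beta_i\mapsto-\beta_{n+1-i}$ exchanges $r$ and $n-r$. Let $\rho^\circ=\rho_\cpt-\frac12\sum\beta_i$ be the half sum of the classical positive system $\Delta_+^\cpt\cup\{-\beta_1,\dots,-\beta_n\}$. Since $(\rho^\circ,\beta_1)=-1$, we have
\begin{equation}\label{four}
|2\beta_1+\rho^\circ|^2-|\rho|^2=4 .
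\end{equation}

\begin{lemma}\label{SU bound}
Let $\tau$ be one of the weights $2\beta_1$, $2\beta_1-\beta_n$, $-2\beta_n$, $\beta_1-2\beta_n$. Then $\A_c[\tau]=0$ for $c>4$. Moreover, for $\alpha\in\Delta_+$ we have $H^1(L_\alpha)=0$ unless $(r,\alpha)$ is $(1,\beta_1)$ or $(n-1,-\beta_n)$.
\end{lemma}
\begin{proof}
For the first two weights take $\rho'_\nc=\frac12\sum\beta_i$ and $\rho'_\nc=\frac12\sum\beta_i-\beta_n$ respectively. In both cases $\{\tau-\rho'_\nc\}+\rho_\cpt=2\beta_1+\rho^\circ$, so Lemma \ref{Dirac} and \eqref{four} apply. The other two weights follow by symmetry.

These four weights are the only ones which can lie in a set $\Sigma(\alpha)$, and then $\alpha$ is $\beta_1$, $-\beta_n$ or $\beta_1-\beta_n$. These roots have heights $r$, $n-r$ and $n$. A root of height $h$ has $c(\alpha)=2h+2$, which exceeds $4$ unless $h=1$. Now apply Proposition \ref{key}.
\end{proof}

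Suppose that $r=1$, and put $\alpha=\beta_1$. This root is simple, and $s_\alpha\Delta_+$ is the classical positive system above. It defines a second complex structure $X'$ on $\Gamma\backslash G/T$, whose $(0,1)$-vectors are
$$\mf n^\circ=\mf n_K\oplus\bigoplus_i\mf g_{\beta_i}=\mf g_\alpha\oplus\bigoplus_{\delta\in\Delta_+\setminus\{\alpha\}}\mf g_{-\delta}.$$
We give $Y$ the complex structure for which $X'\to Y$ is holomorphic. Then $\Omega^1_Y$ has weights $\beta_i$. By the Borel--Weil theorem,
\begin{align*}
H^0(Y,S^2\Omega_Y^1)&=H^0(X',L_{2\alpha})\\
&=\{F\in C^\infty(\Gamma\backslash G)\text{ of weight }-2\alpha:\ \mf n^\circ F=0\},
\end{align*}
and every such $F$ is $K$-finite. The form $\omega^{-\alpha}$ is closed because $\alpha$ is simple. Hence $F\omega^{-\alpha}$ is a cocycle, and we obtain a map
$$\mathscr P:\ H^0(Y,S^2\Omega^1_Y)\to H^1(L_\alpha),\qquad F\mapsto[F\omega^{-\alpha}].$$
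This is an instance of the Penrose transformation, which was introduced for $SU(2,1)$ in \cite{C1}, \cite{C2}, developed in \cite{GGK}, and defined for all groups of Hermitian type in \cite{LS2}. Our weight $\alpha+\rho$ is singular, and we argue directly.

\begin{proposition}\label{Penrose}
We have $H^0(Y,S^2\Omega^1_Y)=\A_4[2\alpha]$, and $\mathscr P$ is an isomorphism.
\end{proposition}
\begin{proof}
Let $F$ have weight $-2\alpha$ and satisfy $\mf n_KF=0$. Write $\Omega$ in terms of the positive system $s_\alpha\Delta_+$. By \eqref{four},
$$\Omega F=4F+2\sum_ie_{-\beta_i}e_{\beta_i}F,\qquad
\langle\Omega F-4F,F\rangle=-2\sum_i\|e_{\beta_i}F\|^2 .$$
So $\Omega F=4F$ if and only if $\mf n^\circ F=0$. This is the first assertion.

Now $c(\alpha)=4$ and $F\omega^{-\alpha}$ is horizontal, so $\mathscr P$ is injective by Proposition \ref{key}(1). Since $\Sigma(\alpha)=\{2\alpha\}$, Proposition \ref{key}(3) gives $\dim H^1(L_\alpha)\le\dim\A_4[2\alpha]$.
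\end{proof}

If $r=n-1$, the same holds for $\alpha=-\beta_n$ with the conjugate complex structure on $Y$. The two cases occur together only for $n=2$.

\begin{theorem}\label{SU H1}
If $1<r<n-1$, then $H^1(X,\Theta_X)=0$. If $r\in\{1,n-1\}$, then $H^1(X,\Theta_X)$ is as in Theorem \textup{\ref{main}(A)}.
\end{theorem}
\begin{proof}
The exceptional roots in Lemma \ref{SU bound} are simple and non-compact. So they span a $\mf b$-submodule $M_0\subset\mf g/\mf q$ which is a direct sum of modules $\C_\alpha$. By Proposition \ref{key} and Lemma \ref{SU bound}, the quotient by $M_0$ has $H^0=H^1=0$. Hence $H^1(\mf g/\mf q)=H^1(M_0)$, and Proposition \ref{Penrose} applies.
\end{proof}

The line bundle $L_\alpha$ is tangent to a foliation of $D$ by discs. The next construction is a leafwise version of the harmonic Beltrami differentials of Ahlfors and Weill \cite{AW}.

\begin{theorem}\label{family}
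Let $(r,\alpha)$ be $(1,\beta_1)$ or $(n-1,-\beta_n)$. For every $F\in\A_4[2\alpha]$ with $\sup|F|<1$, the Beltrami differential
$$\varphi_F=F\omega^{-\alpha}\otimes e_\alpha$$
defines an integrable complex structure on the smooth manifold $X$. If $n\ge3$, these structures form the Kuranishi family of $X$.
\end{theorem}
\begin{proof}
Take $r=1$. The roots of $\mf v$ involve only $\ep_2,\dots,\ep_n$. So $[\mf v,\mf v]$ commutes with $e_{\pm\alpha}$. It also kills $F$, which is a lowest weight vector for $K$ whose weight is orthogonal to the roots of $\mf v$.

The subalgebra $\mf q+\mf g_\alpha$ is parabolic with Levi factor $\mf v+\mf g_\alpha+\mf g_{-\alpha}$. Let $\mf u$ be its nilradical. On $\Gamma\backslash G$ consider the complex distribution
$$\mathcal Q_F=\mf v\oplus\mf u\oplus\C\,\xi,\qquad\xi=e_{-\alpha}+Fe_\alpha .$$
Since $\mf u\subset\mf n^\circ$ kills $F$ and is normalized by $e_{\pm\alpha}$, the brackets $[\mf u,\xi]$ take values in $\mf u$. Since $F$ has weight $-2\alpha$, we have $[H,\xi]=-\alpha(H)\xi$ for $H\in\mf h$. Finally $[\mf v,\mf v]$ commutes with $\xi$. Thus $\mathcal Q_F$ is involutive, and it is invariant under the connected group $V$.

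We have $\bar\xi=e_\alpha+\bar Fe_{-\alpha}$, so $|F|<1$ gives $\mathcal Q_F\cap\overline{\mathcal Q_F}=\mf v$. Therefore $\mathcal Q_F/\mf v$ descends to the bundle of $(0,1)$-vectors of a complex structure on $X$, with Beltrami differential $\varphi_F$. As $\varphi_F$ is linear in $F$, we get a holomorphic family with Kodaira--Spencer map $\mathscr P$, up to sign. For $n\ge3$ this map is an isomorphism onto $H^1(X,\Theta_X)$ and the base is smooth, so the family is the Kuranishi family.
\end{proof}

\section{Flag domains of $SO(2n,1)$}\label{SO}

In this section $G=SO_0(2n,1)$ with $n\ge2$, and $W=\C^{2n+1}$ is its standard representation. We compare $H^1(X,\Theta_X)$ with $H^1(\Gamma,W)$.

The positive roots are $\ep_i\pm\ep_j$ for $i<j$, which are compact, and the $\ep_i$, which are non-compact. A weight is small when its coordinates lie in $[-1,1]$. Put
$$\sigma=\ep_1-\ep_n .$$
The group $V$ is a product of unitary groups inside $U(n)$, and $V=U(n)$ exactly when $\sigma$ is a root of $\mf v$. The only non-empty sets $\Sigma(\alpha)$ are
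$$\Sigma(\ep_1)=\{2\ep_1\},\qquad\Sigma(\ep_1+\ep_2)=\{2\ep_1+\ep_2\},$$
and, when $n=2$, $\Sigma(\sigma)=\{2\ep_1-\ep_2\}$.

For $\tau=2\ep_1+\ep_2$ take $\rho'_\nc=\frac12(\ep_1+\ep_2-\ep_3-\dots-\ep_n)$. Then $\{\tau-\rho'_\nc\}+\rho_\cpt=\rho+\ep_1$, so the bound in Lemma \ref{Dirac} is $2n$. But $c(\ep_1+\ep_2)=4n-2>2n$. Hence
\begin{equation}\label{SO list}
H^1(L_\alpha)=0\quad\text{unless $\alpha=\ep_1$, or $n=2$ and $\alpha=\sigma$}.
\end{equation}
Note that $c(\ep_1)=c(\sigma)=2n$, which is also the Casimir eigenvalue of $W$. We write $\A=\A_{2n}$, and $\A(\tau)$ for its $E_\tau^*$-isotypic part.

\begin{lemma}\label{Codazzi}
The $\mf b$-linear projection $W\to\C_{\ep_1}$ induces an isomorphism $H^1(\Gamma,W)\cong H^1(L_{\ep_1})$. The horizontal representative $\psi$ of a non-zero class takes values in $\A(2\ep_1)$ and satisfies $\psi(e_{-\ep_1})\neq0$. If $n=2$, then
\begin{equation}\label{orth}
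\mf p\cdot\A(2\ep_1-\ep_2)\ \perp\ \A(2\ep_1).
\end{equation}
\end{lemma}
\begin{proof}
By \cite{BW}, Chapters II and VII, we have $H^1(\Gamma,W)=\Hom_K(\mf p,\A\otimes W)$, and every element of this space is a relative Lie algebra cocycle. As a $K$-module $W=\mf p\oplus\C$. The only summand of $\mf p\otimes W$ whose highest weight is not small is the trace-free symmetric square $E_{2\ep_1}$. By Lemma \ref{small}, the cocycles are therefore the maps
$$\phi_h(y)=\sum_jh(y,x_j)\otimes x_j,$$
where $h:S^2\mf p\to\A$ is $K$-equivariant and trace-free, and $\{x_j\}$ is an orthonormal basis of $\mf p_0$.

Extend $\phi_h$ by zero on $\mf k$, restrict it to $\mf n$, and project to $\C_{\ep_1}$. Up to a constant we get the horizontal cocycle $\psi(e_{-\ep_j})=h(e_{-\ep_j},e_{-\ep_1})$. Its value at $e_{-\ep_1}$ is the image under $h$ of a lowest weight vector, so it is non-zero when $h\neq0$. By Proposition \ref{key}(1) the map $H^1(\Gamma,W)\to H^1(L_{\ep_1})$ is injective. By Proposition \ref{key}(3) it is surjective.

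The component of $d\phi_h=0$ in $\A\otimes\mf p$ reads $x\,h(y,z)=y\,h(x,z)$. So $x\,h(y,z)$ is symmetric in $x,y,z\in\mf p$. Hence $\mf p\cdot\A(2\ep_1)$ contains only $K$-types of $S^3\mf p=E_{3\ep_1}\oplus E_{\ep_1}$, and for $n=2$ it is orthogonal to $\A(2\ep_1-\ep_2)$. Taking adjoints gives \eqref{orth}.
\end{proof}

\begin{lemma}\label{inj}
The map $H^1(L_{\ep_1})\to H^2(L_\sigma)$ given by $\psi\mapsto\omega^{-\ep_n}\wedge\psi$ is injective.
\end{lemma}
\begin{proof}
Let $\psi$ be a horizontal cocycle such that $\omega^{-\ep_n}\wedge\psi$ is exact. By Proposition \ref{key}(2), $\omega^{-\ep_n}\wedge\psi=d\eta$ with $\eta\in E_1^{1,0}$. If $n\ge3$, then $\Sigma(\sigma)$ is empty and $\eta=0$. If $n=2$, then $\eta$ takes values in $\A(2\ep_1-\ep_2)$. For $x,y\in\mf n\cap\mf p$ we have $[x,y]\in\mf n_K$, and so
\begin{equation}\label{deta}
d\eta(x,y)=x\,\eta(y)-y\,\eta(x)\ \in\ \mf p\cdot\A(2\ep_1-\ep_2).
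\end{equation}
But $\psi$ takes values in $\A(2\ep_1)$, so \eqref{orth} gives $d\eta=0$. In both cases $\omega^{-\ep_n}\wedge\psi=0$. Hence $\psi(e_{-\ep_1})=0$, and $\psi=0$ by Lemma \ref{Codazzi}.
\end{proof}

\begin{theorem}\label{SO H1}
Let $\chi$ be the Euler number of the hyperbolic manifold $\Gamma\backslash G/K$.
\begin{enumerate}
\item If $V=U(n)$, then $H^1(X,\Theta_X)\cong H^1(\Gamma,W)$.
\item If $V\neq U(n)$ and $n\ge3$, then $H^1(X,\Theta_X)=0$.
\item If $V=T$ and $n=2$, then $\dim H^1(X,\Theta_X)=\frac52\chi+\dim H^1(\Gamma,W)$. The Kuranishi space of $X$ has dimension at least $\frac52\chi>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $M_1\subset\mf g/\mf q$ be the submodule spanned by the weights of the form $\ep_i$ or $\ep_i-\ep_j$. The quotient has weights $\ep_i+\ep_j$, so $H^1(\mf g/\mf q)=H^1(M_1)$ by Proposition \ref{key} and \eqref{SO list}. Let $M_2$ be the kernel of the projection $M_1\to\C_{\ep_1}$. We have an exact sequence
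$$0\to H^1(M_2)\to H^1(M_1)\to H^1(L_{\ep_1})\xrightarrow{\ \delta\ }H^2(M_2).$$

If $V=U(n)$, then $M_2$ has weights $\ep_2,\dots,\ep_n$. For $i\ge2$, the bundle $L_{\ep_i}$ has degree $-1$ on the fibers of the $\mathbb P^1$-fibration of $\tilde X$ attached to the compact simple root $\ep_{i-1}-\ep_i$. So $M_2$ has no cohomology, and (1) follows from Lemma \ref{Codazzi}.

If $V\neq U(n)$, then $\sigma$ is a maximal weight of $M_2$, so $\C_\sigma$ is a quotient of $M_2$. As $[e_{-\ep_n},e_{\ep_1}]$ spans $\mf g_\sigma$, the composition of $\delta$ with $H^2(M_2)\to H^2(L_\sigma)$ is a non-zero multiple of the map in Lemma \ref{inj}. Hence $H^1(X,\Theta_X)=H^1(M_2)$. For $n\ge3$ this vanishes by \eqref{SO list}, which proves (2).

For $n=2$ we have $M_2=\C_\sigma\oplus\C_{\ep_2}$, so $H^1(X,\Theta_X)=H^1(L_\sigma)$. The weights of $N\otimes\C_\sigma$ are $\ep_1$ and $2\ep_1-\ep_2$, and $\wedge^2N\otimes\C_\sigma=\C_{2\ep_1}$. So all terms of \eqref{HS} vanish except $E_1^{1,0}$ and $E_1^{2,0}=\A[2\ep_1]$. The differential between them is zero by \eqref{orth} and \eqref{deta}. Thus $L_\sigma$ has cohomology only in degrees one and two, and
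$$\dim H^2(L_\sigma)=\dim H^1(\Gamma,W).$$

By the proportionality principle \cite{GS}, the characteristic numbers of homogeneous bundles on $X$ are a fixed multiple of those on the compact dual $\check D$. The Euler numbers of $X$ and $\check D$ are $4\chi$ and $8$, so the multiple is $\chi/2$. Since $\sigma+\rho=s_{\ep_2}(\ep_1+\rho)$, Bott's theorem gives $\chi(\check D,L_\sigma)=-5$. Therefore
$$\dim H^1(L_\sigma)-\dim H^2(L_\sigma)=\tfrac52\chi,$$
and $\chi>0$ by the Gauss--Bonnet formula.

Finally, $X$ is a $\mathbb P^1$-bundle over $\Gamma\backslash G/U(2)$ with relative tangent bundle $L_\sigma$. So $H^i(L_\sigma)$ is the cohomology of the adjoint bundle of the associated principal $PGL(2,\C)$-bundle. The versal deformation space of this principal bundle is cut out in $H^1(L_\sigma)$ by $\dim H^2(L_\sigma)$ equations. Its map to the Kuranishi space of $X$ is injective on Zariski tangent spaces, hence is an embedding. This proves (3).
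\end{proof}

\section{Obstructions and self-dual metrics}\label{Obs}

In this section we study the non-classical domain $D=SU(2,1)/T$, where the two families of Theorem \ref{family} meet. Put
$$\alpha_1=\beta_1,\qquad\alpha_2=-\beta_2,\qquad\theta=\alpha_1+\alpha_2=\rho .$$
Every class in $H^1(X,\Theta_X)$ is represented by $\varphi=\varphi_{F_1}+\varphi_{F_2}$ with $F_i\in\A_4[2\alpha_i]$.

\begin{lemma}\label{bracket}
If $F_1F_2$ has a non-zero orthogonal projection to $\A_c$ for some $c>4$, then $[\varphi,\varphi]\neq0$ in $H^2(X,\Theta_X)$.
\end{lemma}
\begin{proof}
The form $\varphi$ takes values in the kernel $L_{\alpha_1}\oplus L_{\alpha_2}$ of the projection $\Theta_X\to L_\theta$. On this kernel, the bracket followed by the projection is tensorial, and it is given by $[\mf g_{\alpha_1},\mf g_{\alpha_2}]=\mf g_\theta$. So the image of $[\varphi,\varphi]$ in $H^2(L_\theta)$ is a non-zero multiple of the class of
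$$F_1F_2\ \omega^{-\alpha_1}\wedge\omega^{-\alpha_2}.$$
The projection of this cocycle to $C^2(\A_c,\C_\theta)$ is horizontal and non-zero. In this complex $E_1^{1,0}=0$, by Lemma \ref{SU bound} and Proposition \ref{key}(3). So the projection is not exact, by Proposition \ref{key}(2). The proof of Lemma \ref{reduction} shows that $C^\bullet(\A_c,\C_\theta)$ is a direct summand of the $K$-finite complex computing $H^\bullet(L_\theta)$, and the lemma follows.
\end{proof}

To verify the hypothesis we combine Repka's description of tensor products \cite{Rep} with the method of Burger and Sarnak \cite{BS}.

\begin{theorem}\label{obstructed}
Suppose that $\Gamma$ is arithmetic and $H^0(Y,S^2\Omega_Y^1)\neq0$. Then on some finite unramified cover of $X$ the quadratic map $\varphi\mapsto[\varphi,\varphi]$ from $H^1(\Theta)$ to $H^2(\Theta)$ is non-zero. The Kuranishi space of this cover is singular.
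\end{theorem}
\begin{proof}
Choose non-zero $F_i\in\A_4[2\alpha_i]$. Let $\tau_i\subset U_i\subset\pi_i$ be the $K$-module, the $(\mf g,K)$-module and the closed $G$-subspace of $L^2(\Gamma\backslash G)$ generated by $F_i$. Put $\mf p_1=\mf g_{-\beta_1}\oplus\mf g_{-\beta_2}$ and $\mf p_2=\mf g_{\beta_1}\oplus\mf g_{\beta_2}$. By Proposition \ref{Penrose},
$$\mf p_2\tau_1=0,\qquad\mf p_1\tau_2=0,\qquad U_i=S(\mf p_i)\,\tau_i .$$
Applying first $S(\mf p_1)$ and then $S(\mf p_2)$, we see that the $\mf g$-module $U_1\otimes U_2$ is generated by
\begin{equation}\label{generate}
\tau_1\otimes\tau_2=E_0\oplus E_\theta\oplus E_{2\theta}.
\end{equation}

\noindent\textbf{Step 1.} \emph{The surjection $S(\mf p_i)\otimes\tau_i\to U_i$ is an isomorphism.}

Take $i=1$. A non-zero kernel would contain a vector of positive degree killed by $\mf n^\circ$. Its weight is $-\lambda$, where $\lambda=t_1\beta_1+t_2\beta_2$ with $t_1\ge2$ and $t_1+t_2\ge3$. On this vector $\Omega$ would act by
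$$|\lambda+\rho^\circ|^2-|\rho|^2=t_1^2+(t_2-1)^2+(t_1+t_2-1)^2-2\ge6 .$$
But $\Omega$ acts by $4$ on the whole induced module.

\smallskip\noindent\textbf{Step 2.} \emph{There is $\xi\in U_1\otimes U_2$ with $\langle\Omega\xi,\xi\rangle>4\|\xi\|^2$.}

Send $v\in\pi_1$ to the function $g\mapsto\mathrm{pr}_{\tau_1}(g^{-1}v)$. This realizes $\pi_1$ as a Hilbert space of holomorphic sections of $S^2\Omega^1$ on the unit ball $\mathbb B\subset\C^2$, with continuous point evaluations. By Step 1, $U_1$ is the space of all polynomial sections. In the same way $\pi_2$ is realized as the conjugate space.

Restriction to the diagonal, on its maximal domain, is a closed $G$-equivariant operator
$$\pi_1\widehat\otimes\pi_2\longrightarrow\mathcal L=L^2\big(\mathbb B,S^2\Omega^1\otimes\overline{S^2\Omega^1}\big).$$
The sections $dz_idz_j$ have pointwise norm $O(1-|z|^2)$, and the invariant volume has density $(1-|z|^2)^{-3}$. So the operator is defined on $U_1\otimes U_2$, and its range is dense by the Weierstrass approximation theorem. Its polar decomposition embeds $\mathcal L$ unitarily in $\pi_1\widehat\otimes\pi_2$.

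The discrete series with Harish-Chandra parameter $\theta+\rho$ has lowest $K$-type $E_{2\theta}$, see \cite{Kn}, Theorem 9.20, and its Casimir eigenvalue is $6$. By \eqref{generate} it occurs in $\mathcal L$, hence in $\pi_1\widehat\otimes\pi_2$. The smooth vectors for $G\times G$ form a dense $G$-invariant space of smooth vectors, and so a core for $\Omega$. Since $U_1\otimes U_2$ is dense among them in the smooth topology, it is also a core. This gives $\xi$.

\smallskip\noindent\textbf{Step 3.} \emph{Passage to a finite cover.}

We use the equidistribution of Hecke correspondences \cite{BS}, \cite{EO}. After replacing $\Gamma$ by a subgroup of finite index, there are elements $g_k$ of its commensurator such that
$$\int_{\Gamma_k\backslash G}f(x)f'(g_kx)\,dx\longrightarrow\int_{\Gamma\backslash G}f\int_{\Gamma\backslash G}f'$$
for all continuous $f,f'$ on $\Gamma\backslash G$. Here $\Gamma_k=\Gamma\cap g_k^{-1}\Gamma g_k$, and all measures have mass one.

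The maps $m_k(f\otimes f')(x)=f(x)f'(g_kx)$ are $(\mf g,K)$-linear from $U_1\otimes U_2$ to $C^\infty(\Gamma_k\backslash G)$, and they preserve inner products in the limit. So $\langle\Omega m_k\xi,m_k\xi\rangle>4\|m_k\xi\|^2$ for large $k$. Hence, for some $c>4$, the composition of $m_k$ with the projection to the space $\A_c$ of $\Gamma_k$ is non-zero. It is then non-zero on \eqref{generate}. By Lemma \ref{small} it kills $E_0$ and $E_\theta$, so it does not kill $F_1\otimes F_2\in E_{2\theta}$.

Lemma \ref{bracket} now applies on $\Gamma_k\backslash D$ to the functions $F_1(x)$ and $F_2(g_kx)$. The map $\varphi\mapsto[\varphi,\varphi]$ is the leading term of the equations of the Kuranishi space, so this space is singular.
\end{proof}

The complex hyperbolic metric of $Y$ is self-dual, and $X$ is its twistor space \cite{AHS}. Let $H^1_{\mathrm{SD}}(Y)$ be the space of infinitesimal self-dual deformations modulo conformal changes and diffeomorphisms, as in \cite{Itoh} and \cite{KK}.

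\begin{corollary}\label{selfdual}
There is an isomorphism of real vector spaces
$$H^1_{\mathrm{SD}}(Y)\cong H^0(Y,S^2\Omega^1_Y).$$
If this space is zero, then the complex hyperbolic conformal class is isolated in the moduli space of self-dual structures. If it is non-zero and $\Gamma$ is arithmetic, then on some finite cover of $Y$ the elements of a dense open subset of $H^1_{\mathrm{SD}}$ are not tangent to any smooth family of self-dual metrics.
\end{corollary}
\begin{proof}
The Kodaira--Spencer map of the twistor construction gives an isomorphism $H^1_{\mathrm{SD}}(Y)\otimes\C\cong H^1(X,\Theta_X)$, see \cite{DF}. So the first assertion follows from Theorem \ref{SU H1}. The second holds because the moduli space is locally a quotient of a subset of $H^1_{\mathrm{SD}}(Y)$, see \cite{KK}.

A smooth family of self-dual metrics gives a smooth family of twistor spaces, whose Kodaira--Spencer class satisfies $[\varphi,\varphi]=0$. On the cover in Theorem \ref{obstructed} this quadratic map is non-zero. So it is non-zero on a dense open subset of the real form $H^1_{\mathrm{SD}}$.
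\end{proof}

Our results do not show that every non-zero real class is obstructed, so they leave the following question open.

\begin{problem}
Does the metric of some compact complex hyperbolic surface lie in a non-trivial family of self-dual conformal structures?
\end{problem}

\section{Examples}\label{Ex}

In this section we show that all the exceptions in Theorem \ref{main} occur, and we specialize the theorem to period domains and twistor spaces.

\begin{theorem}\label{sharp}
Every domain in \textup{(A)}, \textup{(B)} or \textup{(C)} has a compact smooth quotient which is not rigid. In case \textup{(C)} no such quotient is rigid.
\end{theorem}
\begin{proof}
(A) By Kazhdan \cite{Kaz}, in every dimension there is a compact ball quotient $Y$ with $b_1(Y)>0$. The square of a non-zero holomorphic $1$-form is a non-zero section of $S^2\Omega^1_Y$, and Theorem \ref{family} applies.

(B) The compact dual $\check D$ is the spinor variety, on which $\mf{so}(2n+2,\C)=\mf g\oplus W$ acts faithfully. Evaluation of vector fields at the base point is a non-zero $\mf b$-linear map $W\to\mf g/\mf q$. It is non-zero on the highest weight vector, which generates $W$ under $\mf b$. So, up to a constant, it induces the isomorphism of Theorem \ref{SO H1}(1).

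By \cite{JM}, for every $n$ there are lattices $\Gamma$ with a bending deformation in $SO(2n+1,1)\subset SO(2n+2,\C)$ whose tangent class in $H^1(\Gamma,W)$ is non-zero. By the Ehresmann--Thurston principle, the bending deforms the $(SO(2n+2,\C),\check D)$-structure of $X$, and with it the complex structure. The Kodaira--Spencer class is the image of the tangent class under evaluation, so it is non-zero.

(C) This is Theorem \ref{SO H1}(3).
\end{proof}

\begin{example}[Period domains]
Let $D$ be a non-classical period domain with $G$ simple. In odd weight $G=Sp(2m,\R)$ with $m\ge2$, so every compact smooth quotient is rigid. This includes $Sp(4,\R)/T$, with Hodge numbers $(1,1,1,1)$. In weight two, non-rigid quotients exist exactly when $h^{1,1}=1$, which is case (B). Case (C) occurs in weight six, with Hodge numbers $(1,0,1,1,1,0,1)$.
\end{example}

\begin{example}[Twistor spaces]
The non-compact quaternion-K\"ahler symmetric spaces of dimension at least eight belong to $SU(n,2)$ and $Sp(n,1)$ with $n\ge2$, to $SO(n,4)$ with $n\ge3$, and to five exceptional groups. By Theorem \ref{vanishing}, the twistor spaces of all their compact smooth quotients $\Gamma\backslash G/K$ are rigid.

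Dimension four is different. The Cartwright--Steger surface \cite{CS} is an arithmetic ball quotient with $b_1=2$. Its twistor space is not rigid, and some finite cover of this twistor space has a singular Kuranishi space.
\end{example}

\end{document}
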